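\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Young differential equations with reflection in polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

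\begin{abstract}
We determine the convex polyhedra and directions of reflection for which reflected Young differential equations are well posed. Under a condition on the faces through each boundary point, we prove existence, uniqueness and stability for all continuous signals of finite $p$-variation with $p<2$. The condition holds for normal reflection in every convex polyhedron and for Harrison--Reiman reflection in an orthant. Whenever it is violated, uniqueness fails for a signal of finite $p$-variation for every $p>1$. The main tool is a Lipschitz estimate in $p$-variation for polyhedral Skorokhod maps.
\end{abstract}

\maketitle

\section{Introduction}

Diffusions constrained to a convex polyhedron describe queueing networks in heavy traffic and systems of colliding particles. Their construction rests on the deterministic Skorokhod problem. Tanaka~\cite{Tanaka} treated normal reflection in convex domains, Harrison and Reiman~\cite{HR} treated oblique reflection in an orthant, and Dupuis and Ishii~\cite{DI} found a geometric condition under which the Skorokhod map of a polyhedron is Lipschitz continuous in the supremum norm. For It\^o equations with Lipschitz coefficients, this continuity is enough to give a unique solution.

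The supremum norm does not control Young integrals, and much less is known for signals of finite $p$-variation with $p<2$, such as fractional Brownian motion with Hurst index above $1/2$. Solutions exist in large classes of domains, see \cite{FR,Aida,CMR}. Uniqueness was proved by Falkowski and S{\l}omi\'nski~\cite{FS,FS2} for normal reflection in orthants and cuboids. There the Skorokhod map acts on each coordinate separately, and they showed that it is Lipschitz continuous in $p$-variation. The same estimate underlies the stability results of Allan, Liu and Pr\"omel~\cite{ALP} and the work of Gassiat and M\k{a}dry~\cite{GM} on singular drifts, both of which are set in rectangular domains. A smooth boundary can be flattened, but the reflections at a general corner cannot be decoupled by a change of variables. Uniqueness was left open in \cite{Aida}, and Castaing, Marie and Raynaud de Fitte~\cite{CMR} single out constraint sets other than cuboids, moving or not, as a challenge. For $p>2$, uniqueness fails already in a half-plane by an example of Gassiat~\cite{Gassiat}.

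In this paper we settle the Young case for all convex polyhedra and all constant directions of reflection. Given a polyhedron $G\subset\R^n$ with $m$ faces and a continuous path $X$ of finite $p$-variation, we consider
\begin{equation}\label{eq:intro}
  \d Y_t=f(Y_t)\dd X_t+\sum_{i=1}^m r_i\dd K^i_t,\qquad Y_t\in G,
\end{equation}
where $K^i$ is non-decreasing and grows only when $Y$ lies on the $i$th face. Each face defines a linear projection along $r_i$ onto the hyperplane parallel to that face. We call a set of faces \emph{contracting} if these projections strictly decrease a common norm and satisfy a rank condition (Definition~\ref{def:contracting}). Our main result is a dichotomy. If the faces through each point of $G$ form a contracting set, then \eqref{eq:intro} is well posed for every $p<2$. If they do not, then uniqueness fails for every $p>1$.

We first prove that the Skorokhod map of a contracting set of faces is Lipschitz continuous in $p$-variation for every $p\in[1,\infty)$ (Theorem~\ref{thm:lipschitz}). The closest earlier results concern the endpoints. Under what is essentially the same hypothesis, Krej\v{c}\'i and Vladimirov~\cite{KV} proved Lipschitz continuity in the supremum norm and in $W^{1,1}$; see Desch and Turi~\cite{DT} for normal reflection. Our proof builds on the idea by which uniqueness for one-dimensional reflected rough equations is obtained in \cite[Section~4]{ALP}. As long as two solutions keep their order, the difference of their reflection terms is monotone, and all variation norms of a monotone path coincide. We apply this to each face separately. The faces with respect to which the two solutions are clearly ordered contribute monotone terms, which can be moved into the input. The other faces form a smaller problem, so that one can argue by induction.

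Well-posedness of \eqref{eq:intro} follows by a fixed point argument (Theorem~\ref{thm:wellposed}). It holds in particular for normal reflection in every convex polyhedron, for instance a simplex or a Weyl chamber, and for Harrison--Reiman reflection. The same estimate gives uniqueness for moving polyhedra, and for domains with curved faces and variable directions of reflection.

We then prove the converse (Theorem~\ref{thm:nonuniqueness}). If a set of faces is not contracting, the difference of two solutions can be sent through many reflections without being damped, and an oscillation of size $h$ in the signal can be made to increase it by a factor of about $1+h$. Alternating between the signal and the boundary in this way is also the principle of the example in \cite{Gassiat}, where the gain is of order $h^2$. The converse shows that the Young theory is more restrictive than the It\^o theory: uniqueness can fail in a quadrant whose Skorokhod map is Lipschitz continuous in the supremum norm.

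\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:skorokhod} introduces contracting sets of faces and proves the $p$-variation estimate. Section~\ref{sec:wellposed} contains the existence, uniqueness and stability results. In Section~\ref{sec:nonuniqueness} we construct the counterexamples and state the resulting characterization.

\subsection{Basic notation}

We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $X_{s,t}:=X_t-X_s$. For $p\in[1,\infty)$ let
\begin{equation*}
  \|X\|_{p,[s,t]}:=\sup\Big(\sum_k|X_{t_k,t_{k+1}}|^p\Big)^{1/p},
\end{equation*}
with the supremum over the partitions of $[s,t]$, and let $C^p$ be the space of continuous paths for which this is finite. The interval is omitted when it is clear. For $X\in C^p$ the function $(s,t)\mapsto\|X\|_{p,[s,t]}^p$ is continuous and superadditive. If $X$ is real-valued and monotone, then $\|X\|_{p,[s,t]}=|X_{s,t}|$ for every $p$.

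If $1/p+1/q>1$, the Young integral satisfies
\begin{equation}\label{eq:young}
  \Big\|\int_s^\cdot Y\dd X\Big\|_{p,[s,t]}\le C\big(|Y_s|+\|Y\|_{q,[s,t]}\big)\|X\|_{p,[s,t]},
\end{equation}
see \cite[Chapters~5 and~6]{FV} for all these facts. Let $C^2_b$ denote the bounded functions with two bounded continuous derivatives. If $p<2$, $f\in C^2_b$ and $\|Y\|_p,\|\tY\|_p\le1$ on $[s,t]$, then \eqref{eq:young} gives $\|\int_s^\cdot f(Y)\dd X\|_p\le C\|X\|_p$ and
\begin{equation}\label{eq:young difference}
  \Big\|\int_s^\cdot f(Y)\dd X-\int_s^\cdot f(\tY)\dd\tX\Big\|_p\le C\big(|Y_s-\tY_s|+\|Y-\tY\|_p\big)\|X\|_p+C\|X-\tX\|_p,
\end{equation}
cf.\ \cite[Section~2.2]{ALP}. The subdifferential of a convex function $\Phi$ at $x$ is denoted by $\partial\Phi(x)$. The constants $C$ and $c$ are positive and may change from line to line. Unless stated otherwise, they depend only on the polyhedron, the directions of reflection, $p$ and $f$.

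\section{The Skorokhod problem in a polyhedron}\label{sec:skorokhod}

Fix unit vectors $\nu_1,\dots,\nu_m\in\R^n$ and numbers $c_1,\dots,c_m$, and let
\begin{equation*}
  G:=\{y\in\R^n:\ip{\nu_i}{y}\ge c_i\text{ for }i=1,\dots,m\},\qquad \cA(y):=\{i:\ip{\nu_i}{y}=c_i\}.
\end{equation*}
We assume that $G$ has non-empty interior and that no inequality is redundant. The latter is used only in Section~\ref{sec:nonuniqueness}. The directions of reflection are vectors $r_i$ with $\ip{\nu_i}{r_i}=1$, and we set $\bar r:=\max_i|r_i|$.

Let $w\colon[0,T]\to\R^n$ be continuous with $w_0\in G$. A path $Y$ solves the \emph{Skorokhod problem} with input $w$ if there are continuous non-decreasing functions $K^i$ with $K^i_0=0$ such that
\begin{enumerate}[(a)]
  \item $Y_t=w_t+\sum_ir_iK^i_t\in G$ for all $t\in[0,T]$,
  \item $\int_0^T(\ip{\nu_i}{Y_t}-c_i)\dd K^i_t=0$ for all $i$.
\end{enumerate}
The $K^i$ need not be determined by $Y$, and uniqueness always refers to $Y$. For $r_i=\nu_i$ this is the usual notion of normal reflection. Indeed, every inward unit normal at $y$ is a non-negative combination of linearly independent $\nu_i$ with $i\in\cA(y)$, and the coefficients are therefore bounded.

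\subsection{Contracting sets of faces}

For $J\subset\{1,\dots,m\}$ and $x\in\R^n$ we define
\begin{equation*}
  \Pi_ix:=x-\ip{\nu_i}{x}r_i,\qquad |x|_J:=\max_{i\in J}|\ip{\nu_i}{x}|,\qquad H_J:=\{x:|x|_J=0\},\qquad V_J:=\operatorname{span}\{r_i:i\in J\},
\end{equation*}
with $|x|_\emptyset:=0$ and $V_\emptyset:=\{0\}$.

\begin{definition}\label{def:contracting}
  A set $J$ is \emph{contracting} if
  \begin{enumerate}
    \item[(C1)] there is a norm $N$ on $\R^n$ such that $N(\Pi_ix)<N(x)$ whenever $i\in J$ and $\ip{\nu_i}{x}\neq0$,
    \item[(C2)] $V_{J'}\cap H_{J'}=\{0\}$ for every $J'\subset J$.
  \end{enumerate}
\end{definition}

Subsets of a contracting set are contracting. In the terminology of \cite{EKN}, (C1) says that the $\Pi_i$ are paracontractions, and (C2) plays the role of the transversality condition in \cite{KV}.

\begin{example}\label{ex:contracting}
  \begin{enumerate}[(i)]
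    \item For normal reflection every $J$ is contracting. One takes the Euclidean norm for $N$, and $V_J=H_J^\perp$.
    \item Let $G=\R^n_+$ and let the $r_i$ be the columns of $\mathrm{Id}-Q$, where $Q_{ii}=0$ and the matrix $(|Q_{ij}|)$ has spectral radius less than one. Choose $a_j>0$ with $\sum_ja_j|Q_{ji}|<a_i$ for all $i$. Then $N(x)=\sum_ja_j|x_j|$ satisfies (C1), and (C2) holds since the principal submatrices of $\mathrm{Id}-Q$ are invertible. This includes the setting of \cite{HR}.
    \item Let $G=\R^2_+$, $r_1=(1,b)$ and $r_2=(a,1)$. Then $\Pi_2\Pi_1\nu_1=ab\,\nu_1$. Together with (ii), this shows that $\{1,2\}$ is contracting if and only if $|ab|<1$.
  \end{enumerate}
\end{example}

\begin{lemma}\label{lem:projection}
  Suppose that $J$ satisfies (C1), and let $U$ be the product of the $\Pi_i$, $i\in J$, in some order. Then $U^k$ converges exponentially fast to a projection $P_J$ onto $H_J$ with $\ker P_J\subset V_J$, and $N(P_Jx)<N(x)$ for $x\notin H_J$. If $J$ is contracting, then $\ker P_J=V_J$.
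\end{lemma}

\begin{proof}
  The map $U$ is the identity on $H_J$, and $N(Ux)<N(x)$ for $x\notin H_J$. Its powers are thus bounded, so its eigenvalues lie in the closed unit disc and those on the circle are semisimple. Any $x$ in the real spectral subspace of the latter is a limit point of $(U^kx)_{k\ge1}$. This forces $N(Ux)=N(x)$, that is, $x\in H_J$. The convergence follows, and $N(P_Jx)\le N(Ux)$. Since $x-U^kx\in V_J$ for all $k$, we have $x-P_Jx\in V_J$. Under (C2), any $v\in V_J$ therefore satisfies $P_Jv\in V_J\cap H_J=\{0\}$.
\end{proof}

In particular, if $J$ is contracting, then $\R^n=V_J\oplus H_J$ and $|x-P_Jx|\le C|x|_J$. We next modify $N$ so that it ignores the direction $r_i$ near the hyperplane $\nu_i^\perp$. Property (i) below is the condition of Dupuis and Ishii~\cite{DI}, and we need it together with the strict inequality (iii).

\begin{lemma}\label{lem:norm}
  Let $J$ be contracting and $\theta>0$. There are a norm $\Phi$ and constants $\delta,c>0$ such that, for all $x\neq0$, $\xi\in\partial\Phi(x)$ and $i\in J$,
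  \begin{enumerate}[(i)]
    \item $\ip{\xi}{r_i}=0$ if $|\ip{\nu_i}{x}|\le\delta|x|$,
    \item $\ip{\xi}{r_i}\sgn\ip{\nu_i}{x}\ge0$,
    \item $\ip{\xi}{r_i}\sgn\ip{\nu_i}{x}\ge c$ if $|\ip{\nu_i}{x}|\ge\theta|x|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By homogeneity we only consider $x$ with $N(x)=1$. By Lemma~\ref{lem:projection} and compactness,
  \begin{equation*}
    \omega(\epsilon):=\sup\{|x|_{J'}:J'\subset J,\ N(x)=1,\ N(P_{J'}x)\ge1-\epsilon\}
  \end{equation*}
  tends to zero as $\epsilon\to0$. We choose positive numbers $\epsilon_{|J|}>\dots>\epsilon_0$ in this order. The first satisfies $\omega(\epsilon_{|J|})<\theta\min_{N(x)=1}|x|$. Given $\epsilon_{k+1}$, choose $\delta_k>0$ and then $\kappa_k>0$ such that, for all $J'\subset J$ and $i\in J$,
  \begin{align}
    |x|_{J'}\le\delta_k\quad&\Longrightarrow\quad(1+\epsilon_{k+1})N(P_{J'}x)>1+\epsilon_{k+1}/2,\label{eq:delta}\\
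    |\ip{\nu_i}{x}|\ge\delta_k\quad&\Longrightarrow\quad N(\Pi_ix)\le1-2\kappa_k.\label{eq:kappa}
  \end{align}
  Then choose $\epsilon_k\le\min\{\epsilon_{k+1}/2,\kappa_k\}$ with $\omega(\epsilon_k)\le\delta_k$. We define
  \begin{equation*}
    \Phi:=\max_{J'\subset J}\Phi_{J'},\qquad \Phi_{J'}(x):=(1+\epsilon_{|J'|})N(P_{J'}x).
  \end{equation*}
  This is a norm, as $\Phi_\emptyset\ge N$. The set $\partial\Phi(x)$ is the convex hull of the sets $\partial\Phi_{J'}(x)$ for which $J'$ attains the maximum. It is thus enough to consider $\xi\in\partial\Phi_{J'}(x)$ for such a $J'$. Let $k=|J'|$. Since $\Phi_{J'}(x)\ge1$, we have $N(P_{J'}x)\ge1-\epsilon_k$ and hence $|x|_{J'}\le\omega(\epsilon_k)$.

  If $i\in J'$, then $P_{J'}r_i=0$, so that $\ip{\xi}{r_i}=0$. Moreover $|\ip{\nu_i}{x}|<\theta|x|$ in this case.

  If $i\notin J'$, then $|\ip{\nu_i}{x}|>\delta_k$. Otherwise \eqref{eq:delta} would give $\Phi_{J'\cup\{i\}}(x)>1+\epsilon_k\ge\Phi_{J'}(x)$. By \eqref{eq:kappa},
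  \begin{equation*}
    N(P_{J'}\Pi_ix)\le1-2\kappa_k\le N(P_{J'}x)-\kappa_k,
  \end{equation*}
  and therefore $\ip{\xi}{r_i}\ip{\nu_i}{x}=\ip{\xi}{x-\Pi_ix}\ge\Phi_{J'}(x)-\Phi_{J'}(\Pi_ix)\ge\kappa_k$.

  These two cases give (i)--(iii), with $\delta$ and $c$ equal to $\min_k\delta_k$ and $\min_k\kappa_k$ divided by $\max_{N(x)=1}|x|$.
\end{proof}

\subsection{p-variation estimates}

The following theorem is the main result of this section. By Example~\ref{ex:contracting}, it applies to normal reflection in any convex polyhedron.

\begin{theorem}\label{thm:lipschitz}
  Suppose that $\{1,\dots,m\}$ is contracting and let $p\in[1,\infty)$. If $Y$ and $\tY$ solve the Skorokhod problem with inputs $w$ and $\tilde w$, then
  \begin{equation}\label{eq:lipschitz}
    \|Y-\tY\|_{p,[0,T]}\le C\big(|w_0-\tilde w_0|+\|w-\tilde w\|_{p,[0,T]}\big).
  \end{equation}
  The constant depends only on $p$ and the vectors $\nu_i,r_i$. The estimate remains valid if the $c_i$ are continuous functions of time, common to both problems.
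\end{theorem}

The proof uses only one property of the difference of two solutions. We call a pair $(D,I)$ of continuous paths on $[a,b]$ \emph{$J$-admissible} if there are continuous functions $L^i$, $i\in J$, of bounded variation such that
\begin{equation}\label{eq:admissible}
  D_{s,t}=I_{s,t}+\sum_{i\in J}r_iL^i_{s,t}\quad\text{for }s\le t,\qquad\text{and}\qquad\ip{\nu_i}{D}\dd L^i\le0\quad\text{as a measure}.
\end{equation}

\begin{lemma}\label{lem:dissipation}
  Let $J$, $\theta$, $\Phi$, $\delta$ and $c$ be as in Lemma~\ref{lem:norm}. Let $(D,I)$ be $J$-admissible on $[a,b]$ and set $E_u:=D_u-I_{a,u}$. If $|I_{a,u}|<\delta|E_u|$ for all $u\in[s,t]$, then
  \begin{equation}\label{eq:dissipation}
    \Phi(E_t)\le\Phi(E_s)-c\sum_{i\in J}\int_s^t\mathbf{1}_{\{|\ip{\nu_i}{E_u}|\ge\theta|E_u|\}}\,|\d L^i_u|.
  \end{equation}
  In particular, every $J$-admissible pair satisfies
  \begin{equation}\label{eq:sup}
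    \sup_{u\in[a,b]}|D_u|\le C\Big(|D_a|+\sup_{u\in[a,b]}|I_{a,u}|\Big).
  \end{equation}
\end{lemma}

\begin{proof}
  After a time change we may assume that the $L^i$, and hence $E$, are Lipschitz continuous. For almost every $u$ and any $\xi\in\partial\Phi(E_u)$ we then have
  \begin{equation*}
    \frac{\d}{\d u}\Phi(E_u)=\sum_{i\in J}\ip{\xi}{r_i}\dot L^i_u.
  \end{equation*}
  If $|\ip{\nu_i}{E_u}|\le\delta|E_u|$, the $i$th term vanishes. Otherwise $\ip{\nu_i}{D_u}$ is non-zero and has the sign of $\ip{\nu_i}{E_u}$, so that $\dot L^i_u=-|\dot L^i_u|\sgn\ip{\nu_i}{E_u}$. Now \eqref{eq:dissipation} follows from parts (ii) and (iii) of Lemma~\ref{lem:norm}. It shows that $\Phi(E)$ is non-increasing wherever $|E|>\delta^{-1}\sup_u|I_{a,u}|$, which gives \eqref{eq:sup}.
\end{proof}

\begin{proposition}\label{prop:main}
  Let $J$ be contracting and $p\in[1,\infty)$. Every $J$-admissible pair on $[a,b]$ satisfies
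  \begin{equation*}
    \|D\|_{p,[a,b]}\le C\big(|D_a|_J+\|I\|_{p,[a,b]}\big),
  \end{equation*}
  where $C$ depends only on $p$ and $(\nu_i,r_i)_{i\in J}$.
\end{proposition}

\begin{proof}
  We may assume that $I\in C^p$. We argue by induction on $|J|$, the case $J=\emptyset$ being trivial. Let $C_0\ge1$ be a constant which works for all proper subsets of $J$. The path $P_JD$ has the same increments as $P_JI$, and the pair $(D-P_JD,I-P_JI)$ is again $J$-admissible. We may thus assume that $D$ and $I$ take values in $V_J$. On this space $|x|_J\ge\theta_*|x|$ for some $\theta_*\in(0,1]$.

  \textit{Step~1: Splitting the faces.} Let $\epsilon:=1/(8C_0)$ and $\theta_0:=\epsilon^{|J|}\theta_*$, and let $x\in V_J\setminus\{0\}$. One of the intervals $(\epsilon^{l+1}\theta_*,\epsilon^l\theta_*)$, $l=0,\dots,|J|$, contains none of the numbers $|\ip{\nu_i}{x}|/|x|$, $i\in J$. Hence there are $\theta\in[\theta_0,\theta_*]$ and $J'\subset J$ such that
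  \begin{equation}\label{eq:splitting}
    |x|_{J'}\le\epsilon\theta|x|\qquad\text{and}\qquad|\ip{\nu_i}{x}|\ge\theta|x|\quad\text{for }i\in J\setminus J'.
  \end{equation}
  Since $|x|_J\ge\theta_*|x|$, the subset $J'$ is proper. We fix $\Phi$ and $\delta$ as in Lemma~\ref{lem:norm} for the parameter $\theta_0/3$, and set $\eta:=\min\{\theta_0,\delta\}/4$.

  \textit{Step~2: Local estimate.} Let $s<b$ be such that $\rho:=|D_s|>0$, and let $\theta$ and $J'$ be given by Step~1 for $x=D_s$. Let $t$ be the first time at which
  \begin{equation}\label{eq:stopping}
    |D_{s,t}|=\theta\rho/4\qquad\text{or}\qquad\|I\|_{p,[s,t]}=\eta\rho,
  \end{equation}
  and let $t=b$ if there is no such time. For $i\in J\setminus J'$ the function $\ip{\nu_i}{D}$ does not vanish on $[s,t]$. By \eqref{eq:admissible}, $L^i$ is therefore monotone on $[s,t]$, and $\|L^i\|_{p,[s,t]}=\|L^i\|_{1,[s,t]}=|L^i_{s,t}|$. Write
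  \begin{equation*}
    \iota:=\|I\|_{p,[s,t]},\qquad S:=\sum_{i\in J\setminus J'}|L^i_{s,t}|.
  \end{equation*}
  The pair $(D,I+\sum_{i\in J\setminus J'}r_iL^i)$ is $J'$-admissible. The induction hypothesis and \eqref{eq:splitting} give
  \begin{equation}\label{eq:induction}
    \|D\|_{p,[s,t]}\le\theta\rho/8+C_0(\iota+\bar rS).
  \end{equation}

  Next let $E_u:=D_u-I_{s,u}$ for $u\in[s,t]$. We have $|E_u-D_s|\le\theta\rho/2$, and so $\rho/2\le|E_u|\le3\rho/2$. It follows that $|I_{s,u}|<\delta|E_u|$, and that $|\ip{\nu_i}{E_u}|\ge\theta\rho/2\ge\theta_0|E_u|/3$ for $i\in J\setminus J'$. Lemma~\ref{lem:dissipation} yields $\Phi(E_t)\le\Phi(D_s)-cS$. In particular $S\le C\rho$, and \eqref{eq:induction} gives
  \begin{equation}\label{eq:local}
    \|D\|_{p,[s,t]}\le C\rho.
  \end{equation}

  If $t<b$, then one of the equalities in \eqref{eq:stopping} holds. In both cases $\rho\le C(\iota+S)$, where in the first case we use \eqref{eq:induction}. Since $\Phi(D_t)\le\Phi(D_s)-cS+C\iota$, we obtain
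  \begin{equation}\label{eq:recursion}
    \Phi(D_t)\le(1-c)\Phi(D_s)+C\iota
  \end{equation}
  for some $c\in(0,1)$.

  \textit{Step~3: Paths without zeros.} Suppose that $D$ does not vanish on $[a,b]$. Iterating Step~2 produces times $a=t_0<t_1<\dots<t_M=b$. There are finitely many of them, because $|D|$ is bounded below, $D$ is uniformly continuous and $\|I\|_p^p$ is superadditive. Let $\rho_k:=|D_{t_k}|$. By \eqref{eq:recursion} and the convolution inequality $\ell^1*\ell^p\subset\ell^p$,
  \begin{equation*}
    \sum_{k<M}\rho_k^p\le C\Big(\rho_0^p+\sum_{k<M}\|I\|^p_{p,[t_k,t_{k+1}]}\Big)\le C\big(|D_a|^p+\|I\|_{p,[a,b]}^p\big).
  \end{equation*}
  Consider a partition of $[a,b]$. By \eqref{eq:local}, the intervals of the partition which lie in some $[t_k,t_{k+1}]$ contribute at most $C\sum_{k<M}\rho_k^p$ to the $p$-variation sum. Any other interval $[u,v]$ has $u\in[t_k,t_{k+1})$ and $v\in(t_l,t_{l+1}]$ with $k<l$, and $|D_{u,v}|\le|D_u|+|D_v|\le2(\rho_k+\rho_l)$. Among these intervals each index occurs at most once as $k$ and once as $l$. Hence $\|D\|_{p,[a,b]}\le C(|D_a|+\|I\|_{p,[a,b]})$.

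  \textit{Step~4: The general case.} Let $[u,v]$ be the closure of a connected component of $\{D\neq0\}$. Applying Step~3 to compact subintervals of the component, we get $\|D\|_{p,[u,v]}\le C(|D_u|+\|I\|_{p,[u,v]})$, where $D_u=0$ unless $u=a$. Cutting each interval of a partition at the first and the last zero of $D$ that it contains, we see that $\|D\|_{p,[a,b]}^p\le2^{p-1}\sum\|D\|^p_{p,[u,v]}$, with the sum over all components. The claim follows from superadditivity and $|D_a|\le\theta_*^{-1}|D_a|_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
  Let $D=Y-\tY$, $I=w-\tilde w$ and $L^i=K^i-\tK^i$. On the support of $\d K^i$ we have $\ip{\nu_i}{D}=c_i-\ip{\nu_i}{\tY}\le0$, and in the same way $\ip{\nu_i}{D}\ge0$ on the support of $\d\tK^i$. Thus $(D,I)$ is admissible, whether or not the $c_i$ depend on time, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{remark}
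  Real interpolation between the two estimates of \cite{KV} offers another route to uniqueness in a fixed polyhedron. It loses in the exponent, since the space of paths of finite $p$-variation only lies between two interpolation spaces, see \cite{BP}. Proposition~\ref{prop:main} has no such loss. It also applies to pairs which do not come from a polyhedral Skorokhod problem, as in Lemma~\ref{lem:cone} and Proposition~\ref{prop:curved} below.
\end{remark}

\section{Reflected Young equations -- Well-posedness}\label{sec:wellposed}

Let $p\in[1,2)$, $X\in C^p([0,T];\R^d)$, $f\in C^2_b(\R^n;\R^{n\times d})$ and $y\in G$. A solution of the \emph{reflected Young differential equation}
\begin{equation}\label{eq:RYDE}
  Y_t=y+\int_0^tf(Y_s)\dd X_s+\sum_{i=1}^mr_iK^i_t,\qquad t\in[0,T],
\end{equation}
is a path $Y\in C^p$ which solves the Skorokhod problem with input $y+\int_0^\cdot f(Y)\dd X$.

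\subsection{Existence, uniqueness and stability}

For \eqref{eq:RYDE}, only faces with a common point interact.

\begin{theorem}\label{thm:wellposed}
  Suppose that $\cA(z)$ is contracting for every $z\in G$. Then \eqref{eq:RYDE} has exactly one solution. If $Y$ and $\tY$ are the solutions for the data $(y,X)$ and $(\tilde y,\tX)$, and $\|X\|_{p,[0,T]},\|\tX\|_{p,[0,T]}\le M$, then
  \begin{equation*}
    \|Y-\tY\|_{p,[0,T]}\le C_M\big(|y-\tilde y|+\|X-\tX\|_{p,[0,T]}\big).
  \end{equation*}
\end{theorem}

For the proof we need to solve the Skorokhod problem in the cones $G_J:=\{y:\ip{\nu_i}{y}\ge c_i\text{ for }i\in J\}$. A similar existence result is in \cite{KV}. We include a short argument, which also gives the bounded variation of the $K^i$.

\begin{lemma}\label{lem:cone}
  Let $z\in G$ and let $J\subset\cA(z)$ be contracting. For every continuous $w$ with $w_0\in G_J$, the Skorokhod problem in $G_J$ has a unique solution $\cS_J(w)$.
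\end{lemma}

\begin{proof}
  Uniqueness follows from \eqref{eq:sup}. For $\epsilon>0$ let $Y^\epsilon$ solve the penalized equation
  \begin{equation*}
    Y^\epsilon_t=w_t+\sum_{i\in J}r_iK^{\epsilon,i}_t,\qquad K^{\epsilon,i}_t=\frac1\epsilon\int_0^t\big(c_i-\ip{\nu_i}{Y^\epsilon_s}\big)^+\dd s,
  \end{equation*}
  and extend $w$ and $Y^\epsilon$ to negative times by the value $w_0$. For $h>0$ the pair $(Y^\epsilon_{\cdot+h}-Y^\epsilon,w_{\cdot+h}-w)$ is $J$-admissible on $[-h,T-h]$ and vanishes at time $-h$. By \eqref{eq:sup}, $|Y^\epsilon_{t,t+h}|\le C\sup_s|w_{s,s+h}|$, so the $Y^\epsilon$ are equicontinuous.

  Let $z+q$ be an interior point of $G$ and let $\xi\in\partial N(q)$. For $i\in J$ we have $\ip{\nu_i}{q}>0$ and $\ip{\xi}{r_i}\ip{\nu_i}{q}\ge N(q)-N(\Pi_iq)>0$, so that $\ip{\xi}{r_i}>0$. Pairing the equation with $\xi$ shows that the $K^{\epsilon,i}$ are equicontinuous as well. Let $(Y,K)$ be a uniform limit along a sequence $\epsilon\to0$. Then $\int_0^T(c_i-\ip{\nu_i}{Y_s})^+\dd s=\lim\epsilon K^{\epsilon,i}_T=0$, and hence $Y$ takes values in $G_J$. Finally, on a compact interval on which $\ip{\nu_i}{Y}>c_i$, the functions $K^{\epsilon,i}$ are eventually constant, and so is $K^i$.
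\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
  \textit{Step~1: Localization.} If $J$ is not contained in any $\cA(z)$, then $\sum_{i\in J}(\ip{\nu_i}{y}-c_i)$ has a positive infimum over $y\in G$, since a linear function bounded below on a polyhedron attains its infimum. Hence there is $\ell\in(0,1]$ such that, for every $y\in G$, the set
  \begin{equation*}
    J(y):=\{i:\ip{\nu_i}{y}-c_i\le\ell\}
  \end{equation*}
  is contained in some $\cA(z)$. For paths in the open ball of radius $\ell$ around $y$, the Skorokhod problems in $G$ and in $G_{J(y)}$ coincide.

  \textit{Step~2: Existence and uniqueness.} For $y\in G$ and an interval $[s,t]$, consider the map
  \begin{equation*}
    Y\mapsto\cS_{J(y)}\Big(y+\int_s^\cdot f(Y)\dd X\Big)\qquad\text{on}\qquad\{Y\in C^p([s,t];\R^n):Y_s=y,\ \|Y\|_p\le\ell/2\}.
  \end{equation*}
  Theorem~\ref{thm:lipschitz} applies to $G_{J(y)}$. With $\tilde w\equiv y$ it also gives $\|\cS_{J(y)}(w)\|_p\le C\|w\|_p$ whenever $w_s=y$. By \eqref{eq:young difference} and the bound preceding it, there is $\delta>0$, independent of $y$, such that our map is a contraction of the above set into itself if $\|X\|_{p,[s,t]}\le\delta$. Its fixed point solves \eqref{eq:RYDE} on $[s,t]$, and finitely many such solutions can be concatenated to a solution on $[0,T]$. If two solutions agree at a time $s<T$, then both are fixed points on $[s,t]$ for $t$ close to $s$, so they agree beyond $s$. This proves uniqueness.

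  \textit{Step~3: Stability.} Divide $[0,T]$ into intervals $[s,t]$ on which $\|X\|_p,\|\tX\|_p\le\delta$, their number being bounded in terms of $M$. On each of them $\|Y\|_p,\|\tY\|_p\le\ell/2$. We claim that, after decreasing $\delta$ if necessary,
  \begin{equation*}
    \|Y-\tY\|_{p,[s,t]}\le C\big(|Y_s-\tY_s|+\|X-\tX\|_{p,[s,t]}\big).
  \end{equation*}
  This is clear if $|Y_s-\tY_s|\ge\ell/2$. Otherwise both paths solve Skorokhod problems in $G_{J(Y_s)}$, and the claim follows from \eqref{eq:lipschitz} and \eqref{eq:young difference} by absorbing the term $C\delta\|Y-\tY\|_{p,[s,t]}$. Iterating over the intervals completes the proof.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:wellposed} applies to almost every path of $X_t=(t,B_t)$, where $B$ is a fractional Brownian motion with Hurst index above $1/2$. The piecewise linear interpolations of $X$ converge in $p$-variation for some $p<2$. The unique solution is therefore the almost sure limit of its Wong--Zakai approximations, and it is adapted to $B$.
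\end{remark}

\subsection{Moving and curved faces}

Since Theorem~\ref{thm:lipschitz} allows the faces to move, we obtain uniqueness for polyhedral sweeping processes.

\begin{proposition}\label{prop:moving}
  Suppose that $\{1,\dots,m\}$ is contracting and that the $c_i$ are continuous functions of time. Then \eqref{eq:RYDE} has at most one solution.
\end{proposition}

\begin{proof}
  If $Y_s=\tY_s$ and $t$ is close to $s$, then \eqref{eq:lipschitz} and \eqref{eq:young difference} give $\|Y-\tY\|_{p,[s,t]}\le\frac12\|Y-\tY\|_{p,[s,t]}$.
\end{proof}

For normal reflection, a solution exists by \cite[Theorem~3.1]{CMR} if the moving set is compact, has non-empty interior and is continuous in the Hausdorff distance.

We turn to a domain $G=\{y:g_i(y)\ge0\text{ for }i=1,\dots,m\}$ with $g_i\in C^2(\R^n)$, which need not be convex, and to locally Lipschitz vector fields $R_1,\dots,R_m$. We look for $Y\in C^p$ with values in $G$ such that
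\begin{equation}\label{eq:curved}
  Y_t=y+\int_0^tf(Y_s)\dd X_s+\sum_{i=1}^m\int_0^tR_i(Y_s)\dd K^i_s,\qquad\int_0^Tg_i(Y_s)\dd K^i_s=0,
\end{equation}
where the $K^i$ are continuous and non-decreasing.

\begin{proposition}\label{prop:curved}
  Suppose that the following holds for every $z\in G$, with $J=\{i:g_i(z)=0\}$. The gradients $\nabla g_i(z)$, $i\in J$, are linearly independent, $\ip{\nabla g_i(z)}{R_i(z)}>0$ for $i\in J$, and $J$ is contracting for the normalized vectors $\nabla g_i(z)$ and $R_i(z)$. Then \eqref{eq:curved} has at most one solution.
\end{proposition}

\begin{proof}
  Let $Y$ and $\tY$ be solutions with $Y_s=\tY_s=z$. Multiplying $g_i$ and $R_i$ by positive constants, we may assume that $\nu_i:=\nabla g_i(z)$ and $r_i:=R_i(z)$ satisfy $|\nu_i|=\ip{\nu_i}{r_i}=1$ for $i\in J$. Since $\dim V_J=n-\dim H_J=|J|$, the $r_i$ are linearly independent. We work on an interval $[s,t]$ on which only the $K^i$ and $\tK^i$ with $i\in J$ vary, and write $o(1)$ for quantities which tend to zero as $t\downarrow s$.

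  Let $D=Y-\tY$ and $L^i=K^i-\tK^i$. Choose vectors $e_i$ with $\ip{\nu_j}{e_i}=\delta_{ij}$ for $i,j\in J$, and set
  \begin{equation*}
    F:=\sum_{i\in J}\big(g_i(Y)-g_i(\tY)-\ip{\nu_i}{D}\big)e_i=\sum_{i\in J}\Big\langle\int_0^1\nabla g_i(\tY+\vartheta D)\dd\vartheta-\nu_i,\,D\Big\rangle e_i.
  \end{equation*}
  The first argument of the last inner product vanishes at time $s$ and has $p$-variation $o(1)$. Hence $\|F\|_p\le o(1)\|D\|_p$. As $\ip{\nu_i}{D+F}=g_i(Y)-g_i(\tY)$, the pair $(D+F,I)$ is $J$-admissible, where
  \begin{equation*}
    I:=F+\int_s^\cdot\big(f(Y)-f(\tY)\big)\dd X+\sum_{i\in J}\int_s^\cdot\big(R_i(Y)-r_i\big)\dd L^i+\sum_{i\in J}\int_s^\cdot\big(R_i(Y)-R_i(\tY)\big)\dd\tK^i.
  \end{equation*}
  Let $\Delta:=\|D\|_p+\sum_{i\in J}\|L^i\|_p$. By \eqref{eq:young} and \eqref{eq:young difference} we have $\|I\|_p\le o(1)\Delta$. Proposition~\ref{prop:main} gives $\|D+F\|_p\le C\|I\|_p$. Moreover, $\sum_ir_iL^i$ has the increments of $D+F-I$, and the $r_i$ are linearly independent. Thus $\Delta\le o(1)\Delta$, and the solutions agree beyond time $s$.
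\end{proof}

The last hypothesis holds automatically for normal reflection, and at points which lie on a single face.

\section{Reflected Young equations -- Non-uniqueness}\label{sec:nonuniqueness}

We return to a fixed polyhedron and show that the hypothesis of Theorem~\ref{thm:wellposed} is necessary, even for signals which are almost of bounded variation.

\begin{theorem}\label{thm:nonuniqueness}
  Suppose that $\cA(y)$ is not contracting for some $y\in G$, and take $y$ as the origin. There are a continuous path $\gamma\colon[0,T]\to\R^n$ of bounded variation and a path $\Lambda\colon[0,T]\to\R^{n\times n}$, belonging to $C^p$ for every $p>1$, such that
  \begin{equation}\label{eq:linear}
    \d Y_t=(\d\Lambda_t)Y_t+\d\gamma_t+\sum_{i=1}^mr_i\dd K^i_t,\qquad Y_0=0,
  \end{equation}
  has two solutions of bounded variation which differ at arbitrarily small times.
\end{theorem}

After cutting off the coefficient outside a large ball, \eqref{eq:linear} is of the form \eqref{eq:RYDE} with $X=(\Lambda,\gamma)$ and $f\in C^\infty_b$.

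The proof is split into an algebraic part, in which we find products of projections and of matrices close to the identity with a large norm, and a geometric part, in which these products are realized by a pair of solutions. Expanding products of projections alone are behind the classical examples of non-uniqueness for the Skorokhod problem, see \cite{BE}. Here there may be no expanding product, and the growth has to come from $\Lambda$.

A \emph{word} in $J$ is a finite sequence of letters $i\in J$. We denote it and the composition of the corresponding $\Pi_i$ by the same symbol. The \emph{orbit} of $x_0$ along a word $(i_0,\dots,i_{k-1})$ is given by $x_{l+1}=\Pi_{i_l}x_l$. The linear interpolation of an orbit is $J$-admissible with $I=0$. If $J$ is contracting, Proposition~\ref{prop:main} with $p=1$ therefore gives
\begin{equation}\label{eq:BV}
  \sum_l|x_{l+1}-x_l|\le C|x_0|_J\qquad\text{for all orbits along words in }J.
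\end{equation}
Conversely, \eqref{eq:BV} implies (C1). Indeed, let $N(x)$ be the supremum of $|x_k|+\sum_{l<k}|x_{l+1}-x_l|$ over all orbits of $x$. This is a norm, and $N(x)\ge N(\Pi_ix)+|\Pi_ix-x|$. The relation between paracontractions and bounds of the type \eqref{eq:BV} is known, see \cite{VEB}.

A \emph{$J$-block} is a word which contains every letter of $J$, and whose last letter occurs only once. Every word in $J$ splits into $J$-blocks followed by a possibly empty word in a proper subset of $J$. This decomposition is standard in the study of products of contractions, cf.\ \cite{Meshulam}.

\begin{lemma}\label{lem:shortening}
  Let $J$ be contracting and $\epsilon\in(0,1/2]$. For every word $W$ whose set of letters is $J$, there is a word $W'$ with the same set of letters and with length at most $C(\log\frac1\epsilon)^{|J|}$ such that $|W-W'|\le\epsilon$.
\end{lemma}

\begin{proof}
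  We use induction on $|J|$, the empty word being trivial. Split $W$ into $k\ge1$ blocks and a remainder. Given $x$, let $z_l$ be the point of its orbit after $l$ blocks, and let $T_l$ be the sum of the lengths of all later steps. By \eqref{eq:BV}, $T_l\le C|z_l|_J$. During a block the orbit visits every hyperplane $\nu_i^\perp$, $i\in J$, so that $T_l-T_{l+1}\ge|z_l|_J$ for $l<k$. Hence $T_l\le C(1-c)^l|x|$ for $l\le k$.

  Let $L:=\lceil C\log\frac1\epsilon\rceil$ with $C$ large. If $k\ge L$, we delete everything after the first $L$ blocks, which changes the operator by at most $\epsilon/2$. In either case we are left with at most $L$ words in proper subsets of $J$, each followed by at most one further letter. We shorten each of them by the induction hypothesis, with precision $\epsilon/(CL)$. By (C1) all words in $J$ have uniformly bounded norms, so the total error is at most $\epsilon$. The set of letters is unchanged, and the length is at most $CL(\log\frac{CL}{\epsilon})^{|J|-1}\le C(\log\frac1\epsilon)^{|J|}$.
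\end{proof}

From now on we fix a minimal subset $J\subset\cA(0)$ which is not contracting. An \emph{operation} is either a projection $\Pi_i$ with $i\in J$, or a matrix exponential $e^A$.

\begin{lemma}\label{lem:pumping}
  For all integers $k\ge2$ and all $h\in(0,1]$ there is a sequence of at most $Ck^{m+1}$ operations with the following properties. Its exponentials are, in this order, $e^{A_1},e^{-A_1},\dots,e^{A_k},e^{-A_k}$ with $|A_l|\le Ch$, and its composition has norm at least $C^{-1}(1+h)^k$.
\end{lemma}

\begin{proof}
  \textit{Case~1: $J$ satisfies \eqref{eq:BV}.} Then (C1) holds, so $V_J\cap H_J\neq\{0\}$ by minimality. Let $U$ and $P=P_J$ be as in Lemma~\ref{lem:projection}. Since $P$ is the identity on $H_J$, it does not vanish on $V_J$. Thus $v:=Pr_i\neq0$ for some $i\in J$. The vector $u:=r_i-v$ satisfies $Pu=0$ and $\ip{\nu_i}{u}=1$, while $\ip{\nu_i}{v}=0$. Hence $u$ and $v$ are linearly independent, and we can fix a matrix $A$ with $Av=-u$ and $Au=0$. We have $e^{\pm hA}v=v\mp hu$ and $\Pi_i(v-hu)=(1+h)v$, so that
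  \begin{equation*}
    Pe^{-hA}\Pi_ie^{hA}v=(1+h)v.
  \end{equation*}
  The $k$th power of this operator has norm at least $(1+h)^k$. We replace each $P$ by $U^{Ck}$. Since $U^l\to P$ exponentially fast, this changes the $k$th power by at most $1/2$ if the integer $C$ is large. The resulting sequence has at most $Ck^2$ operations.

  \textit{Case~2: $J$ does not satisfy \eqref{eq:BV}.} The $\Pi_i$, $i\in J$, fix $H_J$ pointwise and so act on $\R^n/H_J$, which we equip with the norm $|\cdot|_J$. All proper subsets of $J$ satisfy \eqref{eq:BV}. Hence the $J$-blocks have uniformly bounded norms, and the steps of the orbit of $x$ along one block, or along a word in a proper subset, have total length at most $C|x|_J$. If all compositions of $k$ blocks had norm at most $1/2$ on the quotient, then $|\cdot|_J$ would decay geometrically from block to block along every orbit, and \eqref{eq:BV} would hold for $J$. So some composition of $k$ blocks has norm greater than $1/2$ on the quotient.

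  We apply Lemma~\ref{lem:shortening}, with precision $e^{-Ck}$, to each of these blocks without its last letter. For large $C$ this gives blocks $B_1,\dots,B_k$ of length at most $Ck^{m-1}$ whose composition has norm at least $1/4$ on the quotient. Choose $z_0\in H_J^\perp$ with $|z_0|_J=1$ such that the points $z_l:=B_lz_{l-1}$ satisfy $|z_k|_J\ge1/4$. None of them lies in $H_J$.

  For $l=1,\dots,k$, let $z$ be the orthogonal projection of $z_{l-1}$ onto $H_J^\perp$, choose $i\in J$ with $|\ip{\nu_i}{z}|=|z|_J$, and define
  \begin{equation*}
    A_lx:=h\,\frac{\ip{\nu_i}{x}}{\ip{\nu_i}{z}}\,z.
  \end{equation*}
  Then $|A_l|\le Ch$, as $|\cdot|_J$ is a norm on $H_J^\perp$. Moreover, $e^{\pm A_l}$ is the identity on $\nu_i^\perp\supset H_J$, and $e^{A_l}z=e^hz$. We insert $e^{A_l}$ before $B_l$, where it multiplies the class of $z_{l-1}$ by $e^h$. We insert $e^{-A_l}$ directly after an occurrence of $\Pi_i$ in $B_l$, where it has no effect. The resulting composition maps $z_0$ to $e^{kh}z_k$ modulo $H_J$, so its norm is at least $C^{-1}e^{kh}$.
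\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniqueness}]
  \textit{Step~1: An orbit issuing from zero.} Let $h_j:=j^22^{-j}$ and $\Gamma:=2^{m+2}$. We consider $j\ge j_0$, with $j_0$ so large that $h_j\le1/2$. Let $M_j$ be the composition given by Lemma~\ref{lem:pumping} for $k=2^j$ and $h=h_j$. Since $|M_j|\ge C^{-1}e^{j^2/2}$, we may assume that $h_j|M_j|\ge\Gamma$. Let $v_j$ be a unit vector with $|M_jv_j|=|M_j|$.

  Given $x\neq0$, one of the two vectors $x'=x\pm h_j|x|v_j$ satisfies $|M_jx'|\ge h_j|M_j||x|\ge\Gamma|x|$. Taking the logarithm of $\mathrm{Id}\pm h_jv_jx^\top/|x|$, we can write $x'=e^{A_0}x$ with $|A_0|\le2h_j$. We apply $e^{A_0}$ and then the operations of $M_j$ to $x$, and stop as soon as the norm of the vector is at least $\Gamma|x|$. We call this a \emph{run of level $j$}. Its output is the largest of its vectors and is at least $\Gamma$ times as large as its input.

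  For $j_1>j_0$, start from any non-zero vector, perform runs of levels $j_1,j_1-1,\dots,j_0$, and rescale so that the last vector has norm one. All vectors of level $j$ then have norm at most $\Gamma^{j_0-j}$. A run of level $j$ is determined by its input, the matrix $A_0$ and the stopping index, and these range over a compact set. Letting $j_1\to\infty$ along a diagonal subsequence, we obtain vectors $(x_l)_{l\le0}$ and operations $(O_l)_{l<0}$, grouped into levels, with $x_{l+1}=O_lx_l$ and $|x_0|=1$. In particular no $x_l$ vanishes. Level $j$ consists of at most $C2^{j(m+1)}$ operations, so that
  \begin{equation}\label{eq:summable}
    \sum_{l\le0}|x_l|\le C\sum_{j\ge j_0}2^{j(m+1)}\Gamma^{j_0-j}<\infty.
  \end{equation}

  \textit{Step~2: Realization by two solutions.} Near the origin, $G$ coincides with the cone $G_{\cA(0)}$. Every point constructed below has norm at most $C\sup_l|x_l|$. After multiplying all $x_l$ by a small constant, we may therefore work in this cone. Since $G$ has an interior point and no redundant inequality, there are vectors $q$ and $o_i$ such that
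  \begin{equation*}
    \ip{\nu_i}{q}\ge2,\qquad\ip{\nu_i}{o_i}=0,\qquad\ip{\nu_{i'}}{o_i}\ge2+\bar r\qquad\text{for all }i,i'\in\cA(0)\text{ with }i'\neq i.
  \end{equation*}
  Fix increasing times $(t_l)_{l\le0}$ with $t_0=T$ and $t_l\to0$ as $l\to-\infty$. We define the increments of $\Lambda$ and $\gamma$, and two solutions of \eqref{eq:linear}, on each interval $[t_l,t_{l+1}]$ in such a way that
  \begin{equation*}
    Y_{t_l}=|x_l|q,\qquad\tY_{t_l}=Y_{t_l}+x_l.
  \end{equation*}
  By a \emph{translation} we mean a linear motion of $\gamma$, with $\Lambda$ and the reflection terms constant. By convexity, both points stay in the cone during a translation if they are in it at the beginning and at the end.

  If $O_l=e^A$, we move $\Lambda$ linearly by $A$ and keep $\gamma$ constant. Both points follow the flow $e^{sA}$, $s\in[0,1]$. They stay in the interior of the cone if $j_0$ is large, because $|A|\le C\sup_{j\ge j_0}h_j$. Their difference becomes $x_{l+1}$.

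  If $O_l=\Pi_i$, we keep $\Lambda$ constant. We translate the pair until $Y=|x_l|(o_i+r_i)$. At that moment $\ip{\nu_i}{Y}$ and $\ip{\nu_i}{\tY}$ lie in $[0,2|x_l|]$. We then move $\gamma$ linearly by $-2|x_l|r_i$. Each point travels in the direction $-r_i$ until it meets the $i$th face, where it is held by its reflection term. By the choice of $o_i$, no other face is touched. The points end at $|x_l|o_i$ and $|x_l|o_i+\Pi_ix_l$, so their difference is again $x_{l+1}$.

  In both cases we finish with a translation which brings $Y$ to $|x_{l+1}|q$.

  \textit{Step~3: Regularity.} On $[t_l,t_{l+1}]$, the paths $\gamma$, $Y$, $\tY$, $K^i$ and $\tK^i$ have total variation at most $C|x_l|$. By \eqref{eq:summable} they extend to continuous paths of bounded variation on $[0,T]$, with $Y_0=\tY_0=0$.

  During level $j$, the path $\Lambda$ moves by $A_0$ and then by an initial part of $A_1,-A_1,A_2,-A_2,\dots$. Its oscillation there is at most $Ch_j$ and its total variation is at most $C2^jh_j$. Its $p$-variation on this level is thus at most $C2^{j/p}h_j$, which is summable in $j$ for every $p>1$. Hence $\Lambda$ extends to an element of $C^p$ on $[0,T]$ for every $p>1$. Both $Y$ and $\tY$ satisfy the equation on $[t_l,T]$ for every $l$, and by \eqref{eq:young} they satisfy it on $[0,T]$. Finally, $\tY_{t_l}-Y_{t_l}=x_l\neq0$.
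\end{proof}

Combining our results, we arrive at the following characterization.

\begin{corollary}\label{cor:characterization}
  The following statements are equivalent.
  \begin{enumerate}[(i)]
    \item The set $\cA(y)$ is contracting for every $y\in G$.
    \item For every $p\in[1,2)$, equation \eqref{eq:RYDE} has exactly one solution for all $y\in G$, $f\in C^2_b$ and $X\in C^p$.
    \item For some $p\in(1,2)$, equation \eqref{eq:RYDE} has at most one solution for all $y\in G$, $f\in C^\infty_b$ and $X\in C^p$.
  \end{enumerate}
  Here the dimension of $X$ is arbitrary. If all $c_i$ vanish, these statements are also equivalent to each of the following.
  \begin{enumerate}
    \item[(iv)] The Lipschitz estimate \eqref{eq:lipschitz} holds for every $p\in[1,\infty)$.
    \item[(v)] The Lipschitz estimate \eqref{eq:lipschitz} holds for some $p\in(1,\infty)$.
  \end{enumerate}
\end{corollary}

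\begin{proof}
  The first three statements are equivalent by Theorems~\ref{thm:wellposed} and~\ref{thm:nonuniqueness}. If all $c_i$ vanish, then $\cA(0)=\{1,\dots,m\}$, and (i) implies (iv) by Theorem~\ref{thm:lipschitz}. Clearly (iv) implies (v). Suppose that (v) holds and (i) does not. Let $D$ be the difference of the two solutions in Theorem~\ref{thm:nonuniqueness}, and choose $q\in(1,p]$ with $1/p+1/q>1$. We apply \eqref{eq:lipschitz} to the solutions stopped at time $t$. Together with \eqref{eq:young}, this gives
  \begin{equation*}
    \|D\|_{p,[0,t]}\le C\Big\|\int_0^\cdot(\d\Lambda)D\Big\|_{q,[0,t]}\le C\|D\|_{p,[0,t]}\|\Lambda\|_{q,[0,t]}.
  \end{equation*}
  Hence $D$ vanishes near time zero, which is a contradiction.
\end{proof}

\begin{remark}
  In the quadrant of Example~\ref{ex:contracting}(iii), reflected Young equations are well posed exactly when $|ab|<1$. For $a=b=1$ the Skorokhod map is given by
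  \begin{equation*}
    Y_t=w_t+(1,1)\max_{s\le t}\max\{0,-w^1_s,-w^2_s\},
  \end{equation*}
  and it is Lipschitz continuous in the supremum norm. It\^o equations and equations driven by paths of bounded variation therefore have unique solutions in this quadrant, although uniqueness fails for every $p\in(1,2)$. In particular, $p=1$ cannot be allowed in part (iii) of Corollary~\ref{cor:characterization}.
\end{remark}

\begin{remark}
  If the $\nu_i$, $i\in J$, are linearly independent, then (C2) follows from (C1) by Lemma~\ref{lem:projection} and a dimension count. In general it does not. Let $G\subset\R^4$ be the product of a cone over a square with the line $\R e_4$, and take $r_1=\nu_1+e_4$ and $r_i=\nu_i$ for $i=2,3,4$. The first three coordinates of an orbit form an orbit for normal reflection, so \eqref{eq:BV} and (C1) hold for $J=\{1,2,3,4\}$. However, $e_4\in V_J\cap H_J$. Thus tilting a single direction of reflection along the edge, by any non-zero amount, destroys uniqueness.
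\end{remark}

\end{document}
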